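\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title{Stationary random graphs with prescribed iid degrees:
the percolation threshold in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Give the points of a Poisson process on $\R^d$ iid degrees
distributed as $D$, and join them, shortest pairs first, into a simple
graph with these degrees. This is the stable multi-matching. For every
degree distribution except $D\equiv2$, we show that its percolation
probability converges as $d\to\infty$, and we give an explicit necessary
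and sufficient condition for the limit to be positive. The condition
holds whenever $\E[D(D-2)]\geq0$, so the model percolates in high
dimensions whenever the configuration model is supercritical. Moreover,
from some fixed dimension on, every distribution with minimum degree
three percolates. We also show, for all $d\geq2$ and all $D\not\equiv2$,
that there is at most one infinite component.
\end{abstract}

\section{Introduction}

\noindent The configuration model is the standard way of generating a
random graph with a given degree distribution $F$. Much of its
usefulness comes from the fact that its component structure is
understood. By Molloy and Reed (1995), under regularity conditions, it
has a giant component when $\E[D(D-2)]>0$, where $D\sim F$, and none
when $\E[D(D-2)]<0$.\medskip

\noindent The search for a spatial counterpart began with Deijfen and
Meester (2006). Deijfen and Jonasson (2006) proved that a stationary
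simple graph on $\Z$ with iid degrees can have finite mean total edge
length per vertex exactly when $\E[D^2]<\infty$. Corresponding results
for transitive graphs and for Poisson processes are due to Jonasson
(2009) and Deijfen (2009). These constructions are designed to control
edge lengths, and they do not single out a natural model with a
Molloy--Reed type theory.\medskip

\noindent A natural candidate was proposed by Deijfen, H\"aggstr\"om and
Holroyd (2012). Take a Poisson process on $\R^d$, scaled so that a ball
of radius $r$ holds $r^d$ points on average. Give its points iid degrees
$D_x\sim F$ with values in $\{1,2,\ldots\}$. A simple graph with these
degrees is \emph{stable} if there are no non-adjacent points $x,y$ that
both have an edge longer than $|x-y|$. By Proposition 2.2 of their
paper, there is almost surely a unique stable graph $G$, called the
\emph{stable multi-matching}. Write $\theta_d(F)$ for the probability,
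in the Palm version with a point at the origin, that the component of
the origin is infinite. By ergodicity, $\theta_d(F)>0$ if and only if
$G$ almost surely has an infinite component.\medskip

\noindent Percolation in $G$ is hard to analyze, since the edges are
dependent, have unbounded range and are not monotone in the degrees.
Deijfen, H\"aggstr\"om and Holroyd showed that there is no percolation if
$D\leq2$ and $P(D=1)>0$. They also showed that, for $d\geq2$, there is
percolation if all degrees are at least some $k(d)$. The value of $k(d)$
in their proof grows faster than exponentially in $d$, and they point
out the large gap between the two conditions. Later work has mostly
concerned $d=1$. There, Deijfen, Holroyd and Peres (2011) proved
uniqueness of the infinite component and gave statistical evidence of
percolation for $D\equiv2$, and Bj\"orklund, Falgas-Ravry and Holmgren
(2014) constructed percolating examples with unbounded degrees.\medskip

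\noindent Here we find the threshold in the limit of high dimension. Let
$N_s$ be Poisson with mean $s$ and independent of $D$. Put
$$
u(s)=P(N_s\leq D-1),\qquad v(s)=P(N_s\leq D-2),
$$
and
$$
\lambda(F)=\sup_f\
\frac{\int_0^\infty\!\int_0^\infty v(\max\{s,t\})f(s)f(t)\,ds\,dt}
{\int_0^\infty u(s)f(s)^2\,ds},
$$
where $f$ ranges over the non-zero, non-negative, bounded functions with
compact support. Let $\theta(F)$ be the percolation probability in the
tree model of Section 2, and write $\delta_2$ for the point mass at 2.

\begin{theorem}\label{th:main}
For every $F\neq\delta_2$ we have $\theta_d(F)\to\theta(F)$ as
$d\to\infty$, and $\theta(F)>0$ if and only if $\lambda(F)>1$.
Furthermore, $\lambda(F)>1$ whenever $F\neq\delta_2$ and
$0\leq\E[D(D-2)]\leq\infty$.
\end{theorem}

\noindent The set $\{F:\lambda(F)>1\}$ is open, so the stable model
percolates strictly before the configuration model does. For example, if
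the degrees are 1 and 3, the Molloy--Reed threshold is $P(D=3)=1/4$,
while $G$ percolates in high dimensions also slightly below this value.
The next result shows that $k(d)$ can be taken to be 3 for large $d$.

\begin{theorem}\label{th:three}
There is a $d_0$ such that $\theta_d(F)>0$ for all $d\geq d_0$ and all
$F$ with $P(D\geq3)=1$.
\end{theorem}

\noindent The last theorem does not require the dimension to be large.
Together with the non-percolation result quoted above, it gives
uniqueness for all $F\neq\delta_2$.

\begin{theorem}\label{th:unique}
If $d\geq2$ and $P(D\geq3)>0$, then $G$ almost surely has at most one
infinite component.
\end{theorem}

\noindent We also check that $G$ has finite mean connections if
$\E[D^2]<\infty$ and $d\geq4$. Thus, for large $d$, every distribution
with finite second moment that satisfies the Molloy--Reed condition is
realized by $G$ as a stationary simple graph with finite mean
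connections and exactly one infinite component. Some questions remain.
We give no value for $d_0$. When $\lambda(F)\leq1$ we prove that
$\theta_d(F)\to0$, but not that it vanishes for large $d$. The case
$D\equiv2$ is not settled in any dimension.\medskip

\noindent Several ideas come from earlier work. The Poisson weighted
infinite tree of Aldous and Steele (2004) was used by Holroyd, Martin and
Peres (2020) to approximate stable matchings in high dimensions. The
greedy rule on this tree is a local version of the degree-restricted
process of Ruci\'nski and Wormald (1992), and an operator norm as a
criterion is familiar from Bollob\'as, Janson and Riordan (2007). A local
approximation gives only an upper bound for $\theta_d$. For the lower
bound we compare with a projected branching random walk, as did Penrose
(1996) and H\"aggstr\"om and Meester (1996) for other models. What is
needed in addition here is a way to regenerate the greedy process, and to
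keep the regeneration points undisturbed by the rest of the
exploration.\medskip

\noindent Section 2 treats the tree model, and Section 3 constructs the
regeneration points. Theorems \ref{th:main} and \ref{th:three} are proved
in Section 4. Section 5 deals with uniqueness and edge lengths.

\section{A tree model}

\noindent Give a pair of points $x,y$ the \emph{weight} $|x-y|^d$. The
weights are almost surely distinct, and stability then gives the rule
\begin{equation}\label{eq:rule}
\begin{array}{c}
\mbox{$xy$ is an edge if and only if $x$ has fewer than $D_x$ edges}\\
\mbox{of smaller weight and $y$ has fewer than $D_y$ edges of smaller weight.}
\end{array}
\end{equation}
Call a path \emph{descending} if its weights decrease. If only finitely
many descending paths begin with a given pair, then (\ref{eq:rule})
decides from these paths whether the pair is an edge.\medskip

\noindent Now consider a rooted tree in which each vertex has infinitely
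many children. The weights of the links from a vertex to its children
form a rate 1 Poisson process on $(0,\infty)$, independently for
different vertices, and the vertices have iid degrees with law $F$. From
a given vertex, the expected number of downward descending paths of
length $j$ with weights below $t$ is $t^j/j!$. Hence (\ref{eq:rule})
selects a unique set of links, which we call edges. Let $\C$ be the
component of the root, and let $\theta(F)=P(|\C|=\infty)$.\medskip

\noindent Let $y$ be a child of $x$, linked to it with weight $t$. We say
that $y$ makes an \emph{offer} to $x$ if, in the subtree formed by $y$
and its descendants, $y$ has fewer than $D_y$ edges of weight below $t$.
Then $xy$ is an edge if and only if $y$ makes an offer and $x$ has fewer
than $D_x$ edges of smaller weight. Let $a(t)$ be the probability that a
child with weight $t$ makes an offer. The offers to a vertex form a
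Poisson process with intensity $a(t)\,dt$, independent of its degree, and
so
$$
a(t)=u(\sigma(t)),\qquad\mbox{where }\sigma(t)=\int_0^ta(r)\,dr.
$$
Since $u$ is positive and continuous, $\sigma$ is an increasing bijection
of $[0,\infty)$. We call $\sigma(t)$ the \emph{time} of a link with
weight $t$. On this scale, children arrive with intensity $ds/u(s)$ and
offers arrive at rate 1. In particular, every vertex attains its
degree.\medskip

\noindent Consider a downward path $x_0,\ldots,x_n$ from the root, with
times $s_1,\ldots,s_n$, and count only offers from children off the path.
The path lies in $\C$ if and only if
\begin{itemize}
\item $x_0$ has at most $D_{x_0}-1$ offers before time $s_1$, and $x_n$
has at most $D_{x_n}-1$ offers before time $s_n$;
\item for $0<i<n$, the vertex $x_i$ has at most $D_{x_i}-2$ offers before
time $\max\{s_i,s_{i+1}\}$.
\end{itemize}
These conditions are necessary because a vertex accepts every offer that
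comes before one of its edges, and they are sufficient by
(\ref{eq:rule}). Define
$$
Af(s)=\frac1{u(s)}\int_0^\infty v(\max\{s,t\})f(t)\,dt,
\qquad
\langle f,g\rangle=\int_0^\infty f(s)g(s)u(s)\,ds.
$$
The operator $A$ is symmetric on $L^2(u(s)\,ds)$ and has a non-negative
kernel, so its norm is $\lambda(F)$, which may be infinite. By the Mecke
formula, the expected number of vertices in generation $n$ of $\C$ whose
parent edge has its time in a set $B$ is
\begin{equation}\label{eq:paths}
\int_{\{s_n\in B\}}u(s_1)\,u(s_n)\prod_{i=1}^{n-1}v(\max\{s_i,s_{i+1}\})
\prod_{i=1}^n\frac{ds_i}{u(s_i)}
=\langle 1_B,A^{n-1}1\rangle .
\end{equation}

\noindent Let $\F_n$ be generated by the weights in the first $n$
generations, the degrees in the generations before $n$, and the set of
vertices in generation $n$ that make offers. These $\sigma$-fields
increase, and $\F_n$ determines $\C$ up to generation $n$. Given $\F_n$,
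the subtrees of the vertices in generation $n$ are independent, each
being conditioned only on whether its top vertex makes an offer.

\begin{prop}\label{prop:tree}
Let $F\neq\delta_2$.
\begin{itemize}
\item[{\rm(a)}] If $0\leq\E[D(D-2)]\leq\infty$, then $\lambda(F)>1$.
\item[{\rm(b)}] If $\lambda(F)\leq1$, then $\theta(F)=0$.
\end{itemize}
\end{prop}

\noindent\textbf{Proof:} (a) Taking $f=1_{[0,\ell]}$ gives
$$
\lambda(F)\geq\frac{2\int_0^\ell s\,v(s)\,ds}{\int_0^\ell u(s)\,ds}.
$$
As $\ell\to\infty$, the numerator tends to $\E[D(D-1)]$ and the
denominator to $\E[D]$. If $\E[D]=\infty$, then $\int v=\infty$, because
$\int(u-v)\leq1$, and the ratio tends to infinity. So assume that
$\E[D]<\infty$, and suppose that $\lambda(F)\leq1$. Then
$$
\langle1,A1\rangle=\E[D(D-1)]\geq\E[D]=\langle1,1\rangle,
$$
which forces $A1=1$, that is, $sv(s)+\int_s^\infty v=u(s)$.
Differentiation gives $sP(N_s=D-2)=P(N_s=D-1)$. Comparing coefficients of
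$s^{k-1}e^{-s}$, we get $(k-1)P(D=k)=P(D=k)$ for all $k$. Hence
$F=\delta_2$, a contradiction.\medskip

\noindent (b) By (a) we have $\E[D]<\infty$ and $P(D=1)>0$. Thus
$1\in L^2(u(s)\,ds)$, and (\ref{eq:paths}) is at most $\|1_B\|\,\|1\|$ for
all $n$. Suppose that $\theta(F)>0$. By Markov's inequality there are $j$
and $\ell$ such that, for every $n$, the following event has probability
at least $\theta(F)/2$: generation $n$ of $\C$ has between 1 and $j$
vertices, and all their parent edges have times at most $\ell$. Given
$\F_n$, a vertex in this generation with time $s\leq\ell$ has degree 1
with probability $P(D=1)e^{-s}/u(s)\geq P(D=1)e^{-\ell}$, independently of
the others. So the probability that $n$ is the last generation of $\C$ is
bounded away from 0. This is impossible, since these events are
disjoint.\hfill$\Box$

\section{Exploring the tree}

\noindent Deciding whether a vertex belongs to $\C$ usually requires
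information about its descendants. For the following vertices very little
is needed.

\begin{defi}
A vertex other than the root is a seed if the link to its parent has
weight at most 1, while all links to its children have weights above 1.
\end{defi}

\noindent A seed makes an offer whatever its degree and its descendants
are, so these do not affect the edges outside its subtree. If a seed $x$
belongs to $\C$, then the edges below it are those of a tree in which $x$
has $D_x-1$ stubs and receives no offers before time $s_0=\sigma(1)$.

\begin{lemma}\label{lemma:seeds}
Almost surely, if $\C$ is infinite then it contains infinitely many
seeds.
\end{lemma}

\noindent\textbf{Proof:} We may assume that $P(D\geq2)>0$. The weighted
tree satisfies the mass transport principle (Aldous and Steele 2004), and
its edges are defined without reference to the root. Hence an infinite
component cannot have a finite, non-zero number of edges of weight at
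most a given integer $t$. So, when $\C$ is infinite, there is a $t\geq1$
such that infinitely many generations of $\C$ contain a vertex $x$ whose
parent edge has weight at most $t$.

Consider the event that $D_x\geq2$, that $x$ has exactly one child with
weight at most $t$, and that this child is a seed. It has probability
$P(D\geq2)e^{-t-1}$ and implies that $x$ makes an offer. Its conditional
probability given $\F_n$, where $n$ is the generation of $x$, is therefore
at least as large. On this event the seed belongs to $\C$. By L\'evy's
zero--one law, an infinite $\C$ thus contains a seed beyond any given
generation.\hfill$\Box$\medskip

\noindent We need some terminology. A \emph{probe} at a vertex $x$
reveals, one at a time and in increasing order, the children of $x$ with
weights in an interval $(t,t']$. Here $t$ is the level to which $x$ has
been probed before, initially 0. An \emph{exploration} is an adaptive
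sequence of probes and of inspections of degrees. It is \emph{bounded} if
there are deterministic bounds on the weights, on the number of probes
and on the number of revealed vertices; a probe may be interrupted to
respect these bounds. A seed is \emph{fresh} if it has been probed exactly
to level 1, its degree has not been inspected, and (\ref{eq:rule}) shows
from the revealed information that it lies in $\C$. A set of fresh seeds
is \emph{separated} if their mutual distances in the tree are at least
7.\medskip

\noindent We also place the tree in the plane. Each link gets an
independent standard Gaussian vector in $\R^2$. The \emph{position} of a
vertex is the sum of these vectors along its path from the root, and it
is revealed with the vertex. By a \emph{square} we mean a set
$z+[0,1)^2$ with $z\in\Z^2$. The goal of this section is the following
result.

\begin{prop}\label{prop:block}
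Let $\lambda(F)>1$ and $\delta>0$. Then $\theta(F)>0$, and there is an $m$
with the following properties.
\begin{itemize}
\item[{\rm(a)}] Given $m$ separated fresh seeds in one square, a bounded
exploration of their descendants produces, with probability at least
$1-\delta$, a separated set consisting of $m$ fresh seeds in each of the
four neighboring squares. The bounds do not depend on the positions.
\item[{\rm(b)}] A bounded exploration from the root produces $m$ separated
fresh seeds in one square with probability at least $\theta(F)-\delta$.
\end{itemize}
\end{prop}

\noindent The main step is a lemma about a single seed.

\begin{lemma}\label{lemma:one}
Let $\lambda(F)>1$. There is a bounded exploration of the descendants of a
fresh seed $x$ that produces a separated set of fresh seeds such that,
for any position of $x$, their expected number is at least 2 in the
square of $x$ and in each of the four neighboring squares.
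\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma:one}:} Let $b_n$ be the
expected number of seeds in $\C$ that lie $n$ generations below $x$. We
count paths as in (\ref{eq:paths}). The factor for the first vertex is now
$v(s_1-s_0)1_{\{s_1>s_0\}}$, and the factor for the last one is
$e^{-1}1_{\{s_n\leq s_0\}}$. Hence
$$
b_n=e^{-1}\langle f,A^{n-1}g\rangle,\qquad
f(s)=\frac{v(s-s_0)}{u(s)}1_{\{s>s_0\}},\qquad
g(s)=\frac{1_{\{s\leq s_0\}}}{u(s)}.
$$
Choose $\ell>s_0$ so that the restriction $A_\ell$ of $A$ to $[0,\ell]$
has norm $\lambda_\ell>1$. The kernel of $A_\ell$ is symmetric and lies
between two positive constants. So $A_\ell$ is compact and has a
non-negative eigenfunction $\phi$ with eigenvalue $\lambda_\ell$, and
$\phi$ also lies between two positive constants. Thus $A_\ell g\geq c\phi$
for some $c>0$, and $b_n\geq c'\lambda_\ell^{n}$ for $n\geq2$. Fix
$n\geq4$ with $b_n>1$.\medskip

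\noindent Explore breadth first the links of weight at most $j$ in the
first $j$ generations below $x$, and stop if $j'$ vertices have been
revealed. There is one exception. A vertex $n$ generations below $x$ whose
parent link has weight at most 1 is first probed to level 1, and if it
turns out to be a seed it is left alone. Call such a seed an \emph{heir}
of $x$ if the revealed information shows that it lies in $\C$.

Membership in $\C$ is decided by finitely many descending paths, and a
descending path that enters a seed from its parent ends there. So every
seed counted by $b_n$ is an heir if $j$, and then $j'$, is large. By
Fatou's lemma we can fix $j$ and $j'$ so that the mean number $b$ of heirs
exceeds 1. Heirs are fresh. Repeating the procedure at each heir therefore
gives a supercritical Galton--Watson process, whose genealogy is
independent of the Gaussian vectors.\medskip

\noindent Run this process for $J$ generations. Then run one more, in
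which each seed keeps only its first heir, if it has any. The seeds that
are kept have mutual distances at least $2n\geq8$, and their expected
number is $c''b^J$ with $c''>0$. The displacement of each of them from $x$
is Gaussian with covariance $n(J+1)I$. Hence the expected number in each
of the five squares is at least a constant times $b^J/(J+1)$, uniformly in
the position of $x$. This exceeds 2 for large $J$.\hfill$\Box$\medskip

\noindent\textbf{Proof of Proposition \ref{prop:block}:} With positive
probability the first child of the root is a seed, and it then lies in
$\C$. The process of its heirs survives with positive probability, so
$\theta(F)>0$.\medskip

\noindent (a) Apply Lemma \ref{lemma:one} to each of the $m$ seeds. All
the seeds produced form a separated set. Their number in a given
neighboring square is a sum of $m$ independent, uniformly bounded
variables with means at least 2. By Chebyshev's inequality it is below $m$
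with probability $O(1/m)$. Take $m$ large and discard surplus
seeds.\medskip

\noindent (b) In Lemma \ref{lemma:one}, the probability of producing at
least two seeds in the square of $x$ is bounded away from 0, since their
number is bounded and has mean at least 2. By iteration, there is a
bounded exploration that turns one fresh seed into $m$ separated fresh
seeds in one square with probability at least some $p>0$. Call it a
\emph{trial}, and choose $r$ with $(1-p)^r<\delta/2$. We alternate between
searches for a fresh seed and trials, stopping at the first successful
trial or after $r$ rounds.

To define a search, note that the exploration so far is bounded, and hence
confined to the first $g$ generations for some deterministic $g$. Call a
seed beyond generation $g$ \emph{late}. If $\C$ is infinite, then by Lemma
\ref{lemma:seeds} it contains a late seed, and hence one without late
seeds among its ancestors. Its membership in $\C$ is decided by finitely
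many probes, none of which takes a late seed beyond level 1. So we explore
breadth first, leaving late seeds alone as in the proof of Lemma
\ref{lemma:one}. With large enough bounds, the probability that $\C$ is
infinite but no fresh seed is found is below $\delta/(2r)$. Altogether,
the probability that $\C$ is infinite and no trial succeeds is at most
$\delta/2+(1-p)^r<\delta$.\hfill$\Box$

\section{The percolation probability in high dimensions}

\noindent We now carry out the explorations in $\R^d$, with the origin as
the root. Fix $F$ with $\lambda(F)>1$, and fix $\delta>0$. Let $L$ bound
the weights and let $K$ bound the numbers of probes and of revealed
vertices in the two explorations of Proposition \ref{prop:block}. Assume
that $d$ is so large that $\rho:=L^{1/d}\leq1.01$. The position of
$y\in\R^d$ is defined as $\pi(y)=\sqrt d\,(y_1,y_2)$.\medskip

\noindent A probe at $x$ over $(t,t']$ scans the shell
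$\{y:t<|y-x|^d\leq t'\}$ from the inside out. In the parts of the shell
that have been scanned before, we replace the Poisson process by an
independent dummy process of the same intensity. The points encountered,
real or dummy, are regarded as the children of $x$. Given the past, their
weights form a rate 1 Poisson process and their directions from $x$ are
independent and uniform. Degrees that have not been inspected are still
iid with law $F$.

If $\Theta$ is uniform on the unit sphere, then $\pi(\Theta)$ has density
$$
\frac{d-2}{2\pi d}\Big(1-\frac{|z|^2}{d}\Big)_+^{(d-4)/2},
\qquad z\in\R^2 .
$$
By Scheff\'e's lemma, $\pi(t^{1/d}\Theta)$ converges to a standard
Gaussian vector in total variation for each $t>0$. A bounded exploration
performed in this way can therefore be coupled with the one on the tree,
so that they agree with probability $1-o(1)$, uniformly in the past. It
remains to control the dummy points and the overlaps. The \emph{known}
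points are the origin and all real points encountered so far.

\begin{defi}
A point $y$ encountered in a probe at $x$ is clean if $|y-x|\geq0.99$ and
\begin{equation}\label{eq:clean}
|y-w|^2\geq\min\{|x-w|^2+0.9,\ 9\}\qquad
\mbox{for all known points }w\neq x,y.
\end{equation}
The origin is also called clean.
\end{defi}

\noindent An exploration is abandoned, and counts as a failure, as soon as
it encounters a point that is not clean. The whole scheme is as follows.

\begin{itemize}
\item[1.] Run the exploration of Proposition \ref{prop:block}(b) from the
origin. If it fails, stop. Otherwise call the resulting square
\emph{loaded} with its $m$ seeds.
\item[2.] Take a loaded square that has not been examined, and examine it
by running the exploration of Proposition \ref{prop:block}(a) from its
seeds. If this succeeds, call the square \emph{good}, and load each
neighboring square that has never been loaded with the $m$ new seeds in
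it. Repeat this step as long as possible.
\end{itemize}

\noindent Seeds in loaded squares that have not been examined are called
\emph{waiting}. When an exploration is over, only waiting seeds and their
future descendants will ever be probed.

\begin{lemma}\label{lemma:correct}
All clean points are real, and every conclusion drawn from {\rm
(\ref{eq:rule})} before an exploration is abandoned is valid in $G$. In
particular, all seeds in loaded squares belong to the component of the
origin.
\end{lemma}

\noindent\textbf{Proof:} We argue by induction along the scheme. The clean
points form a tree, with graph distance $\Delta$ say, and any two of them
satisfy
\begin{equation}\label{eq:sep}
|y-w|^2\geq\min\{0.9\,\Delta(y,w),\ 9\}.
\end{equation}
Indeed, let $y$ be the one found later and let $x$ be its parent. If
$w=x$, use $|y-x|\geq0.99$. Otherwise $\Delta(y,w)=\Delta(x,w)+1$, and we
use (\ref{eq:clean}) and induction.

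The waiting seeds, together with the seeds of the square being examined,
always form a separated set. So a point $x$ that is being probed has
$\Delta$-distance at least 7 from all waiting seeds, and by (\ref{eq:sep})
it has Euclidean distance at least $2.5$ from them. If the probe
encounters an unclean real point $w$, then $w$ has distance at least
$2.5-\rho\geq1.49$ from all waiting seeds. By (\ref{eq:clean}), the same
bound holds for all their clean descendants, and so for all points that
are probed later. Combining this with (\ref{eq:sep}), we see that a point
$x$ being probed has distance at least $\sqrt{0.9}$ from all other known
points. It has distance at least $\sqrt{1.8}>\rho$ from all of them except
its parent and its children.

This has two consequences. First, by (\ref{eq:clean}), a clean child of
$x$ is farther than $\rho$ from every known point other than $x$. It
therefore lies outside the region scanned before, and is real. Second, a
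real point in a previously scanned part of the current shell is known and
within distance $\rho$ of $x$, so it can only be the parent of $x$. Thus,
for each probed point and up to its probed level, the revealed tree lists
exactly the Poisson points around it, with their correct weights. Since
$G$ satisfies (\ref{eq:rule}), the lemma follows.\hfill$\Box$

\begin{lemma}\label{lemma:clean}
There are constants $c,C>0$, independent of $d$, such that each
exploration in the scheme is abandoned with conditional probability at
most $Cde^{-cd}$, given the past.
\end{lemma}

\noindent\textbf{Proof:} A probe at $x$ finds a point within distance
$0.99$ with probability at most $0.99^d$. Let $y$ be a point with
$0.99\leq|y-x|\leq1.01$. If $|x-w|\geq5$, then (\ref{eq:clean}) holds for
$w$ by the triangle inequality. If $|x-w|<5$, let $\gamma$ be the cosine
of the angle between $y-x$ and $x-w$. Whenever $\gamma\geq-0.007$, we have
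$$
|y-w|^2-|x-w|^2\geq0.99^2-2\cdot1.01\cdot5\cdot0.007>0.9 .
$$
The direction of $y-x$ is uniform given the past, so the standard bound
for spherical caps gives $P(\gamma<-0.007)\leq\exp(-0.007^2d/2)$.

It remains to count the known points $w$ with $|x-w|<5$. They satisfy
$|\pi(w)-\pi(x)|<5\sqrt d$. A link changes the position by at most
$1.01\sqrt d$, so the points found while a square is examined have
positions within $1.01K\sqrt d$ of that square. Each square is examined at
most once, and each exploration adds at most $K$ known points. Hence there
are $O(d)$ such points $w$, and a union bound completes the
proof.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{th:main}:} The statements about
$\theta(F)$ and $\lambda(F)$ are contained in Propositions \ref{prop:tree}
and \ref{prop:block}, so only the convergence remains.\medskip

\noindent We begin with the upper bound, for arbitrary $F$. If $\C$ is
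finite, this is established by finitely many probes, since they reveal all
$D_x$ edges of each $x\in\C$. So some bounded exploration establishes it
with probability at least $1-\theta(F)-\delta$. Run this exploration in
$\R^d$. The proofs of Lemmas \ref{lemma:correct} and \ref{lemma:clean}
apply to it, and give $\limsup_d\theta_d(F)\leq\theta(F)+\delta$. This
settles the case $\lambda(F)\leq1$.\medskip

\noindent Now let $\lambda(F)>1$. By Proposition \ref{prop:block}, Lemma
\ref{lemma:clean} and the coupling with the tree, the following holds for
large $d$. Step 1 succeeds with probability at least $\theta(F)-2\delta$,
and each examined square is good with conditional probability at least
$1-2\delta$, given the past. The good squares then stochastically dominate
the open cluster of the first square in site percolation on $\Z^2$ with
parameter $1-2\delta$. This is the comparison of Grimmett and Marstrand
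(1990): use one independent uniform variable for each square to decide,
when it is examined, both whether it is open and whether it is good. Let
$\psi(1-2\delta)$ be the probability that the open cluster is infinite. If
there are infinitely many good squares, then the component of the origin
is infinite by Lemma \ref{lemma:correct}. Hence
$$
\liminf_{d\to\infty}\theta_d(F)\geq(\theta(F)-2\delta)\,\psi(1-2\delta).
$$
By the Peierls argument, $\psi(1-2\delta)\to1$ as $\delta\to0$, and the
theorem follows.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{th:three}:} Suppose that
$\theta_{d_j}(F_j)=0$, where $d_j\to\infty$ and each $F_j$ is concentrated
on $\{3,4,\ldots\}$. Passing to a subsequence, we may assume that $F_j$
converges weakly to a distribution $F$ on the compact set
$\{3,4,\ldots,\infty\}$. The tree model makes sense with infinite degrees.
The proofs of Proposition \ref{prop:tree}(a), Lemma \ref{lemma:one} and
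Proposition \ref{prop:block}(a) apply to it without change.

Fix $\delta$ with $\psi(1-2\delta)>0$, and construct the explorations for
$F$. In step 1, we now just check whether the first child of the root is a
seed, and if so run a single trial from it. This succeeds with positive
probability. All these explorations are bounded, and depend on the degrees
only through $\min\{D_x,K+2\}$. The law of this variable under $F_j$
converges to its law under $F$. So the explorations in $\R^{d_j}$ with
degree distribution $F_j$ can be coupled with those on the tree with
degree distribution $F$, with error $o(1)$. The previous proof then gives
$\theta_{d_j}(F_j)>0$ for large $j$, a contradiction.\hfill$\Box$

\section{Uniqueness and the mean total edge length}

\noindent In this section $d\geq2$ is arbitrary. We follow the strategy of
Burton and Keane (1989). The difficulty is that an inserted point may
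change $G$ far away, so we need insertions that leave the rest of the
graph as it is.\medskip

\noindent Let a locally finite set of points be equipped with radii
$r_x>0$, and join $x$ and $y$ when $|x-y|\leq\min\{r_x,r_y\}$. We call
this the \emph{radius graph}. It is stable for its own degree sequence,
since no edge at $x$ is longer than $r_x$. Conversely, $G$ is the radius
graph for the radii $M_x$, where $M_x$ is the length of the longest edge
at $x$.

\begin{lemma}\label{lemma:wire}
Let $k\geq2$, and let $x\neq y$ be vertices of a radius graph. One can add
finitely many points, with suitable radii, so that the new points have
degree $k$ and form a connected set, $x$ and $y$ each get one new edge,
and no other edges at old points are changed. The same holds after a small
perturbation of the new points.
\end{lemma}

\noindent\textbf{Proof:} Since $d\geq2$, there is a smooth simple arc from
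$x$ to $y$ that avoids all other points. Divide it into $3j+1$ pieces of
equal length $h$, and number the interior division points $1,\ldots,3j$.
Put $k-1$ new points very close to each division point with number
$2\bmod3$, and put one new point at each of the others. Give all new points
the radius $3h/2$.

For large $j$, this radius is smaller than $r_x$, than $r_y$ and than the
distance from the arc to the other old points. Moreover, consecutive
division points, including $x$ and $y$, have distance $(1+o(1))h$, while
other pairs have distance at least $(2-o(1))h$. So the new edges are
exactly those between points at the same or at consecutive division
points. A point in a group of $k-1$ has degree $(k-2)+2=k$, and a single
point has degree $(k-1)+1=k$. All inequalities involved are
strict.\hfill$\Box$\medskip

\noindent We refer to the new points as a \emph{wire} from $x$ to
$y$.\medskip

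\noindent\textbf{Proof of Theorem \ref{th:unique}:} Fix $k\geq3$ with
$P(D=k)>0$. By ergodicity, the number $\nu$ of infinite components is
almost surely constant. Suppose that $\nu\geq2$, and let
$q=\min\{\nu,3\}$.\medskip

\noindent Pick vertices $x_1,\ldots,x_q$ in different infinite components,
and let $x_iy_i$ be the longest edge at $x_i$. Lower the radius of each
$x_i$ slightly, which removes these $q$ edges and no others. Add new
points $c_1,\ldots,c_{k+1}$ with radii so small that they are isolated.
The complete graph on these points remains connected when the $q$ edges of
the path $c_1c_2\ldots c_{q+1}$ are deleted. Using Lemma \ref{lemma:wire}
repeatedly, add a wire for each remaining edge of the complete graph.
Then, for each $i\leq q$, add wires from $c_i$ to $x_i$ and from $c_{i+1}$
to $y_i$.

All old points now have their original degrees, and all new points have
degree $k$. The new points form a finite connected set $Z$, and the result
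is a stable graph in which $q$ infinite components have been merged into
one. Removing $Z$ splits this component into parts, at least $q$ of which
are infinite. The construction works for an open set of locations of the
new points. By the multivariate Mecke formula and the almost sure
uniqueness of the stable graph, $G$ itself has the resulting properties
with positive probability.\medskip

\noindent If $\nu<\infty$, we conclude that $G$ has $\nu-q+1<\nu$ infinite
components with positive probability, which is absurd. If $\nu=\infty$,
there is an $R$ such that, with probability $p>0$, a cube of side $R$
contains a finite connected set whose removal splits its component into
parts, at least three of which are infinite. Tile a cube $\Lambda$ of side
$nR$ by $n^d$ such cubes. Choose one such set in each cube that contains
one, and contract it to a vertex. These sets are disjoint and connected,
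so each contracted vertex retains the splitting property.

Call a vertex in $\Lambda$ \emph{outer} if it has a neighbor outside
$\Lambda$. In each component of the contracted graph restricted to
$\Lambda$, take a minimal tree that connects the outer vertices. Its leaves
are outer, and every contracted vertex that is not outer has degree at
least 3 in one of these trees. Hence there are at most twice as many
contracted vertices as outer ones. But the expected number of contracted
vertices is $pn^d$, while the expected number of outer vertices is
$o(n^d)$, because $M_x$ is almost surely finite. This contradiction shows
that $\nu\leq1$.\hfill$\Box$\medskip

\noindent Finally, let $T$ be the total length of the edges at the origin
in the Palm version of $G$. The following proposition extends an estimate
of Deijfen, Holroyd and Peres (2011) for bounded degrees.

\begin{prop}
If $d\geq2$ and $\E[D^p]<\infty$ for some $p>(d+1)/(d-1)$, then
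$\E[T]<\infty$. In particular, a finite second moment suffices for
$d\geq4$.
\end{prop}

\noindent\textbf{Proof:} By stability, the points with $M_x>r$ in a ball
of diameter $r$ are pairwise adjacent. So at most $k+1$ of them have degree
at most $k$, and at the origin
$$
P(M_0>r,\ D\leq k)\leq(k+1)(2/r)^d .
$$
Put $p_j=P(D\geq2^j)$. Since $T\leq DM_0$, we get
$$
\E[T]\leq\sum_{j\geq0}2^{j+1}\int_0^\infty
\min\big\{p_j,\,2^{j+1}(2/r)^d\big\}\,dr
\leq C\sum_{j\geq0}2^{j(1+1/d)}p_j^{1-1/d}.
$$
The sum is finite, because $p_j\leq2^{-jp}\,\E[D^p]$.\hfill$\Box$

\section*{References}

\noindent Aldous, D. and Steele, J.M. (2004): The objective method:
probabilistic combinatorial optimization and local weak convergence, in
\emph{Probability on Discrete Structures}, Springer, 1-72.\medskip

\noindent Bj\"orklund, J., Falgas-Ravry, V. and Holmgren, C. (2014): On
percolation in Poisson graphs, arXiv:1411.6688.\medskip

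\noindent Bollob\'as, B., Janson, S. and Riordan, O. (2007): The phase
transition in inhomogeneous random graphs, \emph{Rand. Struct. Alg.}
\textbf{31}, 3-122.\medskip

\noindent Burton, R.M. and Keane, M. (1989): Density and uniqueness in
percolation, \emph{Comm. Math. Phys.} \textbf{121}, 501-505.\medskip

\noindent Deijfen, M. (2009): Stationary random graphs with prescribed iid
degrees on a spatial Poisson process, \emph{Electr. Commun. Probab.}
\textbf{14}, 81-89.\medskip

\noindent Deijfen, M., H\"aggstr\"om, O. and Holroyd, A.E. (2012):
Percolation in invariant Poisson graphs with i.i.d.\ degrees, \emph{Ark.
Mat.} \textbf{50}, 41-58.\medskip

\noindent Deijfen, M., Holroyd, A.E. and Peres, Y. (2011): Stable Poisson
graphs in one dimension, \emph{Electr. J. Probab.} \textbf{16},
1238-1253.\medskip

\noindent Deijfen, M. and Jonasson, J. (2006): Stationary random graphs on
$\Z$ with prescribed iid degrees and finite mean connections,
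\emph{Electr. Commun. Probab.} \textbf{11}, 336-346.\medskip

\noindent Deijfen, M. and Meester, R. (2006): Generating stationary random
graphs on $\Z$ with prescribed i.i.d.\ degrees, \emph{Adv. Appl. Probab.}
\textbf{38}, 287-298.\medskip

\noindent Grimmett, G.R. and Marstrand, J.M. (1990): The supercritical
phase of percolation is well behaved, \emph{Proc. Roy. Soc. London A}
\textbf{430}, 439-457.\medskip

\noindent H\"aggstr\"om, O. and Meester, R. (1996): Nearest neighbor and
hard sphere models in continuum percolation, \emph{Rand. Struct. Alg.}
\textbf{9}, 295-315.\medskip

\noindent Holroyd, A.E., Martin, J.B. and Peres, Y. (2020): Stable
matchings in high dimensions via the Poisson-weighted infinite tree,
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{56},
826-846.\medskip

\noindent Jonasson, J. (2009): Invariant random graphs with iid degrees in
a general geography, \emph{Probab. Theory Relat. Fields} \textbf{143},
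643-656.\medskip

\noindent Molloy, M. and Reed, B. (1995): A critical point for random
graphs with a given degree sequence, \emph{Rand. Struct. Alg.} \textbf{6},
161-179.\medskip

\noindent Penrose, M.D. (1996): Continuum percolation and Euclidean
minimal spanning trees in high dimensions, \emph{Ann. Appl. Probab.}
\textbf{6}, 528-544.\medskip

\noindent Ruci\'nski, A. and Wormald, N.C. (1992): Random graph processes
with degree restrictions, \emph{Comb. Probab. Comput.} \textbf{1},
169-180.

\end{document}
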